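\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Schlichting's Theorem for Approximate Subgroups]{A Short Proof of Schlichting's Theorem for Approximate Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20N99; Secondary 11B30}
\keywords{Approximate subgroups, Schlichting's Theorem, commensurability.}

\begin{abstract}
We give a short proof of Zou's theorem that a uniform family $\X$ of commensurable approximate subgroups is commensurable with an invariant approximate subgroup. The invariant set is the union of those finite intersections of sets $XX$, $X\in\X$, which minimize a packing number. The proof yields explicit bounds, and an averaging variant makes them polynomial.
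\end{abstract}

\maketitle

\section{Introduction}

A subgroup which is uniformly commensurable with its conjugates is commensurable with a normal subgroup. This was found by Schlichting \cite{Sch}, and again, in a more general form, by Bergman and Lenstra \cite{BL}. Wagner \cite{Wag} placed it in a framework that also covers sets and vector spaces. For groups the result reads as follows.

\begin{fact}[\cite{Sch,BL,Wag}]
Let $\mathcal{F}$ be a non-empty family of subgroups of a group $G$ such that the indices $[A:A\cap B]$, for $A,B\in\mathcal{F}$, are bounded. Then some subgroup commensurable with the members of $\mathcal{F}$ is preserved by every automorphism of $G$ that permutes $\mathcal{F}$.
\end{fact}

Zou \cite{Zou} proved the analogue for approximate subgroups in the sense of Tao \cite{Tao}. To state it, we write $A\preceq_n B$ when $A\subseteq EB$ for some $E\subseteq G$ with $|E|\leq n$, and $A^k$ for the set of products of $k$ elements of $A$.

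\begin{definition}
A set $X\subseteq G$ is a \textsl{$K$-approximate subgroup} if $1\in X=X^{-1}$ and $X^2\preceq_K X$. Two sets $A,B\subseteq G$ are \textsl{$N$-commensurable} if $A\preceq_N B$ and $B\preceq_N A$. Here $K$ and $N$ are positive integers, and we omit them when their values do not matter.
\end{definition}

\begin{definition}
A \textsl{$(K,N)$-uniform family} in $G$ is a non-empty family $\X$ of pairwise $N$-commensurable $K$-approximate subgroups of $G$. A set $H\subseteq G$ is \textsl{invariant} if $\sigma(H)=H$ for every automorphism $\sigma$ of $G$ that permutes $\X$.
\end{definition}

\begin{theorem*}[Zou \cite{Zou}]
For every $(K,N)$-uniform family $\X$ in a group $G$, some invariant approximate subgroup $H\subseteq G$ is commensurable with all members of $\X$.
\end{theorem*}

The only earlier proof we know is that of \cite{Zou}. It builds an auxiliary uniform family out of finite unions and $2^k$-fold products, applies a dual construction to that family, and ends with two chain arguments. We obtain $H$ from a single minimization, and use no outside results.

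Zou also showed, by a definability and ultraproduct argument, that the constants of $H$ can be bounded in terms of $K$ and $N$, but obtained no explicit bound. A small change in our proof gives one.

\begin{corollary}\label{cor}
In the Main Theorem, $H$ can be chosen to be an $L$-approximate subgroup which is $L$-commensurable with every member of $\X$, where $L=K^9N^{5+s^{KN}}$ and $s=(KN)^2+1$.
\end{corollary}

For almost invariant subspaces, explicit bounds are due to Kazhdan and Polishchuk \cite{KP}, and polynomial ones to Polishchuk and Ryan \cite{PR}. We close the paper by showing that polynomial bounds also hold for approximate subgroups. This is not needed for the two statements above.

\begin{theorem}\label{thm-poly}
Corollary \ref{cor} holds with $L=16K^9N^{10}$. Moreover, $H$ can be chosen so that, in addition, $X\preceq_N H$ for all $X\in\X$.
\end{theorem}

\section{Examples and Preliminaries}\label{sec2}

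The following example shows where to look for $H$.

\begin{example}
Let $V$ be an infinite-dimensional vector space over $\mathbb{F}_2$ and let $G=V\times V$. The subgroups $P\times \ell$, with $P$ a hyperplane and $\ell$ a line of $V$, form a $(1,4)$-uniform family $\X$. Its intersection is trivial and its union is $G$, so neither is commensurable with its members. A finite intersection $I$ of members has the form $W\times\ell$ or $W\times 0$, with $W$ a proper subspace of finite codimension. The number $\max_{X\in\X}[I:I\cap X]$ is $4$ in the first case and $2$ in the second. The intersections for which it is least have union $V\times 0$, which is invariant and commensurable with the members of $\X$.
\end{example}

Our proof follows this recipe, with squares $X^2$ in place of subgroups and a packing number in place of the index. Minimizing over finite intersections, and calling the minimizers strong, comes from the group case; see \cite{BL,Wag} and the account in \cite{BW}. The use of one maximal packing for several minimizers at once, as in Lemma \ref{lem-key} below, already occurs in the dual construction of \cite[Section 3]{Zou}. What we add is that this step applies directly to the finite intersections of squares. These need not form a uniform family, but that does no harm if they are always measured against the original family $\X$. The auxiliary family of \cite{Zou} is then unnecessary, and Lemma \ref{lem-square} replaces the chain arguments.

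From now on $\X$ is a $(K,N)$-uniform family in $G$. A \textsl{square} is a set $X^2$ with $X\in\X$, and translates are left translates. If $A\preceq_n B$, then $AC\preceq_n BC$ for every $C$; if also $B\preceq_k B'$, then $A\preceq_{nk}B'$. In particular,
\begin{equation}\label{eq-power}
X^{k+1}\preceq_{K^k}X\preceq_N Y\qquad\text{for all }X,Y\in\X\text{ and }k\geq 0.
\end{equation}
Note also that if $x,y$ lie in one translate of $X\in\X$, then $x^{-1}y\in X^2$.

\begin{definition}
Let $X\in\X$. A finite set $F\subseteq G$ is \textsl{$X$-separated} if $x^{-1}y\notin X^2$ for all distinct $x,y\in F$. It is \textsl{separated} if it is $X$-separated for some $X\in\X$. The \textsl{packing number} $\|A\|$ of a set $A\subseteq G$ is the supremum of the sizes of its separated subsets.
\end{definition}

The first lemma is the usual argument behind Ruzsa's covering lemma.

\begin{lemma}\label{lem-pack}
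Let $X\in\X$ and let $F\subseteq G$ be finite.
\begin{enumerate}
\item $\|FX^2\|\leq KN|F|$. In particular, $\|X^2\|\leq KN$.
\item If $F$ is $X$-separated and $g\notin FX^2$, then $g\notin F$ and $F\cup\{g\}$ is $X$-separated.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $Y\in\X$, the set $FX^2$ is covered by $KN|F|$ translates of $Y$, by \eqref{eq-power}. Each translate contains at most one point of a $Y$-separated set. This proves (1). Part (2) holds because $X^2$ is symmetric and contains $1$.
\end{proof}

\begin{lemma}\label{lem-square}
Suppose that $H\subseteq\bigcup_{X\in\X}X^2$ and $\|H\|\leq n$. Then $H^2\preceq_{n^2K^5N}X$ for every $X\in\X$.
\end{lemma}
\begin{proof}
For each $X\in\X$ choose an $X$-separated set $F_X\subseteq H$ of largest size. Then $|F_X|\leq n$, and $H\subseteq F_XX^2$ by Lemma \ref{lem-pack}(2). Now fix $X$. The set $H^2$ is covered by the at most $n$ sets $HaX^2$ with $a\in F_X$. Each such $a$ lies in some square $Y^2$, and \eqref{eq-power} gives
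\[
HaX^2\subseteq F_YY^4X^2\preceq_n Y^4X^2\preceq_{K^3N}X^3\preceq_{K^2}X.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec3}

Let $\mathcal{I}$ be the family of all intersections of finitely many (and at least one) squares. By Lemma \ref{lem-pack}(1), the number $m:=\min_{I\in\mathcal{I}}\|I\|$ is at most $KN$. Call $I\in\mathcal{I}$ \textsl{strong} if $\|I\|=m$, and put
\[
H:=\bigcup\{I\in\mathcal{I}: I\text{ is strong}\}.
\]
This set is symmetric, contains $1$ and lies in the union of the squares. It is invariant, since an automorphism that permutes $\X$ also permutes $\mathcal{I}$ and preserves packing numbers.

\begin{lemma}\label{lem-key}
$\|H\|\leq (KN)^2$.
\end{lemma}
\begin{proof}
Let $\{g_1,\dots,g_s\}\subseteq H$ be a separated set of size $s\geq1$, and choose strong sets $I_i\ni g_i$. Since $\|I_1\cap\dots\cap I_s\|\geq m$, this intersection contains a set $F$ of size $m$ which is $X$-separated for some $X\in\X$. For each $i$ we have $F\cup\{g_i\}\subseteq I_i$ and $\|I_i\|\leq m$, so $g_i\in FX^2$ by Lemma \ref{lem-pack}(2). Hence $s\leq\|FX^2\|\leq KNm\leq(KN)^2$.
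\end{proof}

The other ingredient is the standard fact that finite intersections of squares are large (for two squares, see \cite[Section 2]{Zou}).

\begin{lemma}\label{lem-int}
If $I=X_1^2\cap\dots\cap X_r^2$ with $X_i\in\X$, then $X\preceq_{N^r}I$ for all $X\in\X$.
\end{lemma}
\begin{proof}
For each $i$, cover $X$ by $N$ translates of $X_i$. Intersecting these covers, we cover $X$ by at most $N^r$ non-empty sets, each of which lies in a single translate of every $X_i$. If $P$ is one of these sets and $x\in P$, then $P\subseteq xI$.
\end{proof}

Take a strong set $I$, say an intersection of $r$ squares. By Lemmas \ref{lem-square}, \ref{lem-key} and \ref{lem-int}, every $X\in\X$ satisfies
\begin{equation}\label{eq-final}
H\subseteq H^2\preceq_{K^9N^5}X\preceq_{N^r}I\subseteq H.
\end{equation}
So $H$ is an approximate subgroup commensurable with $X$, and the Main Theorem is proved.\qed

\section{Uniform Bound}

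The only quantity in \eqref{eq-final} not controlled by $K$ and $N$ is $r$. It can indeed be large: for the family of all hyperplanes of $\mathbb{F}_2^d$, the only strong set is $\{0\}$. We therefore limit the number of squares that may be intersected, a device also used for subspaces in \cite{KP}.

\begin{proof}[Proof of Corollary \ref{cor}]
Recall that $s=(KN)^2+1$. Redefine $m$ as the least integer for which some intersection $I$ of at most $s^{KN-m}$ squares has $\|I\|\leq m$. Call these intersections strong, and let $H$ be their union. A single square shows that $m\leq KN$, and $m\geq1$ because $1\in I$. As before, $H$ is invariant and symmetric, contains $1$ and lies in the union of the squares.

An intersection of $s$ strong sets involves at most $s^{KN-(m-1)}$ squares, so its packing number is at least $m$, by the minimality of $m$. The proof of Lemma \ref{lem-key} therefore shows that $H$ has no separated subset of size $s$, that is, $\|H\|\leq(KN)^2$. Hence \eqref{eq-final} holds with $r\leq s^{KN}$.
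\end{proof}

\begin{rem}
If $\X$ is uniformly definable in some expansion of $G$, then this $H$ is definable, as is the one in \cite[Section 4]{Zou}. Indeed, only boundedly many squares are intersected, and $\|I\|\leq m$ is a first-order condition on their parameters.
\end{rem}

For Theorem \ref{thm-poly} we replace intersections by averages, and keep the points where an average is not too small. This is a form of the majority-vote idea familiar from almost invariant sets; compare \cite{BPP,KP}.

Let $\mathcal{C}$ be the set of finite convex combinations of indicator functions of squares, and let $\varepsilon:=1/(2N^2)$. For $f\in\mathcal{C}$ and a separated set $F$, put
\[
v(f,F):=\sum_{x\in F}\bigl(f(x)-\varepsilon\bigr),\qquad v(f):=\sup_{F\text{ separated}}v(f,F).
\]
A square contains at most $KN$ points of $F$, so
\begin{equation}\label{eq-v}
v(f,F)\leq KN-\varepsilon|F|.
\end{equation}
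Also $v(f,\{1\})=1-\varepsilon\geq\frac12$. Thus $\mu:=\inf_{f\in\mathcal{C}}v(f)$ lies in $[\frac12,KN]$. Call $f\in\mathcal{C}$ \textsl{good} if $v(f)<\mu+\varepsilon/4$, and now let
\[
H:=\{g\in G: f(g)\geq2\varepsilon\text{ for some good }f\}.
\]
Again $H$ is symmetric, contains $1$ and lies in the union of the squares. It is invariant, because an automorphism that permutes $\X$ also permutes $\mathcal{C}$ and preserves $v$.

\begin{lemma}\label{lem-upper}
$\|H\|\leq4K^2N^4$.
\end{lemma}
\begin{proof}
Let $\{g_1,\dots,g_t\}\subseteq H$ be a separated set of size $t\geq1$, and choose good functions $f_i$ with $f_i(g_i)\geq2\varepsilon$. Their average $f$ belongs to $\mathcal{C}$. So there are $X\in\X$ and an $X$-separated set $F$ with $v(f,F)>\mu-\varepsilon/4>0$. By \eqref{eq-v}, $|F|\leq KN/\varepsilon=2KN^3$.

We have $v(f_i,F)<\mu+\varepsilon/4$ for all $i$. If $g_i\notin FX^2$, then Lemma \ref{lem-pack}(2) improves this to
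\[
v(f_i,F)+\varepsilon\leq v(f_i,F\cup\{g_i\})<\mu+\varepsilon/4.
\]
Let $b$ be the number of indices $i$ with $g_i\notin FX^2$. Averaging over $i$ gives
\[
\mu-\varepsilon/4<v(f,F)<\mu+\varepsilon/4-\varepsilon b/t,
\]
so $b<t/2$. Therefore $t/2<t-b\leq\|FX^2\|\leq KN|F|\leq2K^2N^4$.
\end{proof}

\begin{lemma}\label{lem-lower}
$X\preceq_N H$ for every $X\in\X$.
\end{lemma}
\begin{proof}
Otherwise we can successively choose $x_0,\dots,x_N\in X$ with $x_j\notin x_iH$ whenever $i<j$. For every $Y\in\X$, two of these $N+1$ points lie in one translate of $Y$, so $x_i^{-1}x_j\in Y^2$ for some $i<j$. It follows that $\sum_{i<j}f(x_i^{-1}x_j)\geq1$ for every $f\in\mathcal{C}$. Take $f$ good. The sum has $N(N+1)/2\leq N^2$ terms, so one of them is at least $1/N^2=2\varepsilon$. Then $x_i^{-1}x_j\in H$ for some $i<j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-poly}]
By Lemmas \ref{lem-square}, \ref{lem-upper} and \ref{lem-lower}, every $X\in\X$ satisfies
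\[
H\subseteq H^2\preceq_{16K^9N^9}X\preceq_N H.\qedhere
\]
\end{proof}

\end{document}
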